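\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Lag}{Lag(S^2)}
\newcommand{\Eq}{Lag^{eq}(S^2)}
\newcommand{\Taut}{\Omega^{taut}_{L_0}Lag(S^2)}

\begin{document}
\title{Holomorphic discs and the Hofer 2-systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savelyev's theorem on taut loops of Lagrangian equators in $S^2$: their 2-systole for the positive Hofer length is half the area of the sphere. The original proof computes a Floer theoretic characteristic class. We show instead that a sphere of shorter loops is filled by a continuous family of holomorphic discs, which forces its Hopf invariant to vanish. The analysis needed is classical function theory on the disc. The argument also bounds the higher systoles.
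\end{abstract}
\maketitle

\section{Introduction}

On the round unit sphere, a family of based loops generating $\pi_2(\Omega S^2)$ must contain a loop of length at least $2\pi$. Savelyev \cite{Sav} showed that this bound survives when points of the sphere, viewed as poles of great circles, are replaced by arbitrary Lagrangian equators, and length is measured in the sense of Hofer. His tool is the quantum Maslov class $\Psi$, a family version of the relative Seidel morphism \cite{HL}. We prove his theorem, \cite[Theorem 1.4]{Sav}, directly. The construction of $\Psi$ is neither used nor reproved.

Let $S^2\subset\mathbb R^3$ be the unit sphere, $\omega$ its area form, and
$$\hbar=\tfrac12\area(S^2,\omega)=2\pi.$$
Other total areas follow by scaling. An \textbf{\emph{equator}} is a smooth, oriented, embedded circle that cuts $S^2$ into two discs of area $\hbar$. Let $\Lag$ be the space of equators with the $C^\infty$ topology, $\Eq\simeq S^2$ the subspace of great circles, and $L_0$ the standard equator. (The spin structures carried along in \cite{Sav} play no role.) Loops are smooth, parametrized by $t\in S^1=\mathbb R/\mathbb Z$, and based at $L_0$. Loop spaces have the $C^\infty$ topology and are based at the constant loop.

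\subsection{Taut loops and their Hofer length}
Let $Cyl=S^1\times[0,1]$, with coordinates $(t,\lambda)$. A Hamiltonian connection on $Cyl\times S^2$ is given by a 1-form $\sigma=F\,dt+G\,d\lambda$, where $F,G$ are functions of mean zero on each fiber. Its coupling form is $\omega-d\sigma$. In these terms \cite[Definition 1.3]{Sav} reads as follows.

\begin{definition}\label{def:taut}
A loop $p$ of equators is \textbf{\emph{taut}} if there are a smooth family of equators $\mathcal L\subset Cyl\times S^2$, with $\mathcal L_{t,0}=L_0$ and $\mathcal L_{t,1}=p(t)$, and a form $\sigma$ as above, such that $\omega-d\sigma$ vanishes on $\mathcal L$. The space of taut loops is $\Taut$.
\end{definition}

The vanishing implies that the connection preserves $\mathcal L$. In particular, if $V$ is the velocity of the curve $\mathcal L_{t,\lambda}$ as $t$ varies, then
\begin{equation}\label{eq:generates}
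dF=-\omega(V,\cdot)\quad\text{along this curve}.
\end{equation}
Hence on $\mathcal L_{t,0}=L_0$ the function $F$ is a constant $c(t)$. We can always arrange that $c=0$, by subtracting $c(t)\chi\,dt$ from $\sigma$, where $\chi$ has fiberwise mean zero and equals $1$ on $\mathcal L$. When $c=0$ we call $H=F|_{\lambda=1}$ a \textbf{\emph{taut Hamiltonian}} for $p$. It generates $p$, and the \textbf{\emph{positive Hofer length}} of $p$ is
$$L^+(p)=\int_0^1\max_{p(t)}H_t\,dt.$$
By Lemma \ref{lem:continuous} this does not depend on the choice of taut Hamiltonian.

\begin{remark}
In \cite[Section 4.1]{Sav} the same integral is written for a mean zero Hamiltonian generating $p$. Some further normalization has to be understood there, since adding a multiple of $\chi$ changes the integral by an arbitrary constant and does not change the loop. Ours is the one used in the proof in \cite[Section 5]{Sav}, where the connection that computes the length is taut concordant to the trivial connection. As we just saw, it puts no further restriction on the loop.
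\end{remark}

\subsection{The 2-systole}
Loops of great circles are taut, by Lemma \ref{lem:round}. Let $b\in\pi_2(\Taut)$ be the image of a generator of $\pi_2(\Omega_{L_0}\Eq)\simeq\pi_3(S^2)\simeq\mathbb Z$.

\begin{theorem}[Savelyev]\label{thm:main}
We have
$$\min_{f\in b}\ \max_{s\in S^2}L^+(f(s))=\tfrac12\area(S^2,\omega).$$
Moreover, the map $\pi_3(\Eq)\to\pi_3(\Lag)$ is injective.
\end{theorem}

By contrast, Rosenfeld Rauch \cite{Rau} showed that the Hofer diameter of the sphere $\Eq$ can be decreased by a homotopy in $\Lag$.

The proof in \cite{Sav}, an earlier version of which is in \cite{SavII}, produces a holomorphic section of Maslov index $-2$ by showing that $\Psi\ne0$. This takes Floer homology for families, gluing, the PSS isomorphism, Morse theory on a path space, and a regularity theorem for the section that is counted. We use discs of Maslov index $0$, and we count nothing. Such a disc, with boundary on $p$, has area at most $L^+(p)$. So if all loops in a family are shorter than $\hbar$, the discs cannot bubble, and those through a fixed point form a covering of the parameter sphere. A section of this covering shows that the Hopf invariant of the family is zero.

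The individual techniques are well known. Discs with boundary on a Lagrangian loop were used to bound Hofer length by Akveld and Salamon \cite{AS}, whose work is the closest to ours after \cite{Sav}. The continuity method for holomorphic discs is from Gromov \cite{Gro}, and working below the bubbling threshold is as in Chekanov \cite{Che}. Our boundary value problem is a nonlinear Riemann--Hilbert problem, of the kind solved for plane curves by Shnirel'man \cite{Shn} and Forstneri\v c \cite{For}. Lemma \ref{lem:local} is the simplest case of automatic transversality, cf.\ \cite{HLS}. Lemma \ref{lem:compact} is a case of Gromov compactness, which we prove from scratch by the usual isoperimetric method, cf.\ \cite[Chapter 4]{MS}.

\begin{question}
For the two-sided length $\int_0^1(\max_{p(t)}H_t-\min_{p(t)}H_t)\,dt$, the family of Lemma \ref{lem:sharp} has maximum $2\hbar$. Is this also minimal in the class $b$?
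\end{question}

\section{Discs with boundary on a taut loop}

Let $D\subset\mathbb C$ be the closed unit disc, and identify $\partial D$ with $S^1$ by $t\mapsto e^{2\pi it}$. For $u:D\to S^2$ write $\gamma_u(t)=u(e^{2\pi it})$. We say that $u$ has \textbf{\emph{boundary on}} $p$ if $\gamma_u(t)\in p(t)$ for all $t$. Its \textbf{\emph{index}} $\ind(u)\in\mathbb Z$ is then the winding number of the positive tangent vector of $p(t)$ at $\gamma_u(t)$, in a trivialization of $u^*TS^2$. This is half the Maslov index.

\subsection{Area of discs}

\begin{lemma}\label{lem:area}
If $H$ is a taut Hamiltonian for $p$, and $u$ is a Lipschitz disc with boundary on $p$, then
$$\int_Du^*\omega=\hbar\ind(u)+\int_0^1H_t(\gamma_u(t))\,dt.$$
In particular, a disc of index zero has area at most $L^+(p)$.
\end{lemma}

\begin{proof}
Extend $\gamma_u$ to a Lipschitz section $v$ of the circle bundle $\mathcal L\to Cyl$. Attach $v$ to $u$ as an outer collar. This gives a disc $\hat u$ with boundary on $L_0$ and with the same index as $u$. We have $\omega=d\sigma$ on $\mathcal L$, and $F=0$ on $\mathcal L_{t,0}$. So by Stokes' theorem the collar has area $-\int_0^1H_t(\gamma_u(t))\,dt$.

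It remains to see that $\hat u$ has area $\hbar\ind(\hat u)$. Area and index are homomorphisms on $H_2(S^2,L_0)$. This group is generated by the two hemispheres, and each of them has area $\hbar$ and index $1$.
\end{proof}

\begin{lemma}\label{lem:continuous}
The length $L^+(p)$ is independent of the taut Hamiltonian, and is continuous in $p$.
\end{lemma}

\begin{proof}
Choose a smooth loop $\gamma(t)\in p(t)$ and a smooth disc $u$ that it bounds. By Lemma \ref{lem:area},
$$L^+(p)=\int_Du^*\omega-\hbar\ind(u)+\int_0^1\Big(\max_{p(t)}H_t-H_t(\gamma(t))\Big)dt.$$
The last integrand involves only $dH_t$ along $p(t)$, which by \eqref{eq:generates} is determined by $p$ and depends continuously on $p$. A loop close to $p$ bounds a disc that is $C^1$-close to $u$ and has the same index, so the other two terms are continuous as well.
\end{proof}

\subsection{The moduli space of a short family}\label{sec:moduli}
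Throughout this subsection $k\ge2$, and $f:S^k\to\Taut$ is a continuous based map with $L^+(f(s))<\hbar$ for all $s$. By Lemma \ref{lem:continuous} there is an $\epsilon>0$ with $L^+(f(s))\le\hbar-\epsilon$ for all $s$.

Fix $x_0\in L_0$ and identify $S^2$ with the Riemann sphere. Let
$$\mathcal M\subset S^k\times C^{1,1/2}(D,S^2)$$
consist of the pairs $(s,u)$ such that $u$ is holomorphic in the interior, has boundary on $f(s)$, has index zero, and satisfies $u(1)=x_0$. By Lemma \ref{lem:area},
\begin{equation}\label{eq:small}
\int_Du^*\omega\le\hbar-\epsilon\qquad\text{for all }(s,u)\in\mathcal M.
\end{equation}
Let $\rho_s(t,x)$ be the signed distance from $x$ to the curve $f(s)(t)$. Near the torus $\{\rho_s=0\}$ this function is smooth, and it depends continuously on $s$ with all its derivatives.

We use two classical estimates, in which $0<\alpha<1$ and $D_r(z)=\{z'\in D:|z'-z|\le r\}$.
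\begin{itemize}
\item \emph{Privalov's theorem} \cite[Chapter III, \S13]{Zyg}. For $m=0,1$, a real function $h\in C^{m,\alpha}(\partial D)$ is the real part of a holomorphic function on $D$ whose $C^{m,\alpha}(D)$ norm is at most $C(\alpha)\|h\|_{C^{m,\alpha}}$. This function is unique up to an imaginary constant.
\item \emph{Morrey's lemma} \cite[Theorem 7.19]{GT}. If $u\in C^1(D,\mathbb R^3)$ and $\int_{D_r(z)}|du|^2\le Kr^{2\alpha}$ for all $z\in D$ and $r\le\frac12$, then $|u(z)-u(z')|\le C(K,\alpha)|z-z'|^\alpha$ on $D$.
\end{itemize}

\begin{lemma}\label{lem:local}
The projection $\mathcal M\to S^k$ is a local homeomorphism.
\end{lemma}

\begin{proof}
Let $(s,u)\in\mathcal M$. By \eqref{eq:small} the map $u$ omits a point, so we may use a stereographic coordinate $w$ near $u(D)$. Let $X$ be the Banach space of holomorphic $\xi\in C^{1,1/2}(D,\mathbb C)$ with $\xi(1)=0$. Let $Y$ be the space of real functions in $C^{1,1/2}(\partial D)$ that vanish at $z=1$. The index is locally constant, so near $(s,u)$ the space $\mathcal M$ is the zero set of
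$$\Phi(s',\xi)=\rho_{s'}\big(t,(u+\xi)(e^{2\pi it})\big)\in Y,\qquad \xi\in X.$$
This map is differentiable in $\xi$, and both $\Phi$ and $d_\xi\Phi$ are continuous in $(s',\xi)$. At $(s,0)$ the derivative is
$$\xi\mapsto\re(a\xi),\qquad a(t)=2\,\partial_w\rho_s(t,\gamma_u(t)).$$
The vector $\bar a(t)$ is a nonzero normal to $f(s)(t)$, so $a$ has winding number $-\ind(u)=0$. Privalov's theorem, applied to $\arg a$, gives $a=qe^g$ with $g$ holomorphic and $q>0$, both of class $C^{1,1/2}$.

For $h\in Y$, the equation $\re(a\xi)=h$ now reads $\re(e^g\xi)=h/q$. By Privalov's theorem it has a holomorphic solution, and $e^g\xi$ is unique up to an imaginary constant. Since $h$ vanishes at $z=1$, exactly one solution lies in $X$. So the derivative is an isomorphism $X\to Y$, and the implicit function theorem applies.
\end{proof}

\begin{lemma}\label{lem:compact}
The space $\mathcal M$ is compact.
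\end{lemma}

\begin{proof}
Let $(s,u)\in\mathcal M$, and let $H$ be a taut Hamiltonian for $p=f(s)$. All constants and bounds below depend only on $f$. By \eqref{eq:generates}, the oscillation of $H_t$ on $p(t)$ is bounded.

\emph{Step 1: a H\"older bound.} Fix $z\in D$ and $r\le\frac12$, and write $D_r=D_r(z)$. Let $E(r)=\int_{D_r}u^*\omega$, and let $\ell(r)$ be the length of $u$ restricted to the arc or circle $\{z'\in D:|z'-z|=r\}$. We claim that
\begin{equation}\label{eq:iso}
E\le C(\ell^2+r).
\end{equation}
As $E<\hbar$, we may assume that $\ell^2+r$ is small.

The arc $I=D_r\cap\partial D$, which may be empty, has length at most $Cr$. The values of $u$ at its two ends are within $\ell$ of each other. The curves $f(s)(t)$ form a compact family of embedded curves, so these two values are joined by a smooth path $\tilde\gamma(t)\in p(t)$, $t\in I$, of length at most $C(\ell+r)$. (Parametrize the curves smoothly over $I$, and interpolate linearly in the parameter.)

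Replace $u|_I$ by $\tilde\gamma$. Then $\partial D_r$ is mapped to a closed curve of length at most $C(\ell+r)$, and we extend over $D_r$ by coning this curve off in a chart. The result is a Lipschitz disc $\tilde u$ with boundary on $p$, equal to $u$ outside $D_r$, with $|\int_{D_r}\tilde u^*\omega|\le C(\ell+r)^2$. Apply Lemma \ref{lem:area} to $u$ and to $\tilde u$, and subtract. With $m=-\ind(\tilde u)\in\mathbb Z$ we get
$$|E-m\hbar|=\Big|\int_{D_r}\tilde u^*\omega+\int_I\big(H_t(\gamma_u(t))-H_t(\tilde\gamma(t))\big)dt\Big|\le C(\ell^2+r).$$
We may assume that the right side is less than $\epsilon$. Since $u^*\omega\ge0$, \eqref{eq:small} gives $E\le\hbar-\epsilon$. Hence $m\le0$, and \eqref{eq:iso} follows.

As $u$ is holomorphic, $u^*\omega$ has density $\frac12|du|^2$, and Cauchy--Schwarz gives $\ell^2\le2\pi rE'$ for almost every $r$. So by \eqref{eq:iso},
$$E+r\le\frac{r}{2\alpha}\,(E+r)'$$
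for some uniform $\alpha\in(0,\frac12]$. Thus $r^{-2\alpha}(E+r)$ is nondecreasing, and $E(r)\le Cr^{2\alpha}$. By Morrey's lemma, $u$ is bounded in $C^\alpha(D)$.

\emph{Step 2: a $C^\alpha$ bound implies a $C^{1,\alpha}$ bound.} Fix $r$ so small that on each $D_r(z)$ we have $|u|\le1$, in a stereographic coordinate centered at $u(z)$. Cauchy's estimates bound all derivatives of $u$ away from the boundary, so let $z\in\partial D$, with $D_r$ and $I$ as before. Put $\xi(z')=2\pi iz'\,u'(z')$. Differentiating $\rho_s(t,\gamma_u(t))=0$ gives
$$\re(a\xi)=-\partial_t\rho_s(t,\gamma_u(t))\quad\text{on }I,\qquad a=2\,\partial_w\rho_s(t,\gamma_u(t)).$$
The right side, $\log|a|$, and a branch of $\arg a$ are bounded in $C^\alpha(I)$.

Extend $\arg a$ to $\partial D$ with bounded $C^\alpha$ norm. Privalov's theorem gives a holomorphic $g$, bounded in $C^\alpha(D)$, with $\im g=\arg a$ on $I$. Then $\re(e^g\xi)$ is bounded in $C^\alpha(I)$. In the same way we find a holomorphic $h$, bounded in $C^\alpha(D)$, with $\re h=\re(e^g\xi)$ on $I$.

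The holomorphic function $e^g\xi-h$ is imaginary on $I$, and is bounded in $L^2(D_r)$ by \eqref{eq:small}. By Schwarz reflection across $I$ and the mean value property, it is bounded in $C^1(D_{r/2})$. Hence $\xi$, and with it $u'$, is bounded in $C^\alpha(D_{r/2})$.

So $u$ is bounded in $C^{1,\alpha}(D)$, and in particular in $C^{3/4}(D)$. Applying Step 2 again bounds $u$ in $C^{1,3/4}(D)$, which embeds compactly in $C^{1,1/2}(D)$. The conditions defining $\mathcal M$ are closed, and the lemma follows.
\end{proof}

\section{The Hopf invariant of a family of equators}

Let $Lag^\bullet=\{(L,x):L\in\Lag,\ x\in L\}$, based at $(L_0,x_0)$, and consider
$$\Lag\xleftarrow{\ pr\ }Lag^\bullet\xrightarrow{\ ev\ }S^2,\qquad pr(L,x)=L,\quad ev(L,x)=x.$$
The map $pr$ is a circle bundle, so it is an isomorphism on $\pi_{k+1}$ for $k\ge2$. Set
$$\kappa=ev_*\circ pr_*^{-1}:\pi_{k+1}(\Lag)\to\pi_{k+1}(S^2).$$
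A based family of loops $f:S^k\to\Omega_{L_0}\Lag$ has an adjoint $S^k\wedge S^1\to\Lag$, $(s,t)\mapsto f(s)(t)$. We write $\kappa(f)$ for the value of $\kappa$ on this adjoint. It depends only on the homotopy class of $f$, and for $k=2$ it is an integer, the \textbf{\emph{Hopf invariant}} of $f$.

\begin{lemma}\label{lem:split}
For $k\ge2$, the composition $\pi_{k+1}(\Eq)\to\pi_{k+1}(\Lag)\xrightarrow{\kappa}\pi_{k+1}(S^2)$ is an isomorphism.
\end{lemma}

\begin{proof}
Label each great circle by its pole $n$. Then $pr^{-1}(\Eq)$ is the space of orthonormal pairs $(n,x)$. On this space both $pr$ and $ev$ are circle bundles over $S^2$, so both are isomorphisms on $\pi_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $k\ge2$, and let $f:S^k\to\Taut$ be a based map with $L^+(f(s))<\hbar$ for all $s$. Then $\kappa(f)=0$.
\end{proposition}

\begin{proof}
Over the base point $s_0$ the loop is constant, and $\mathcal M$ contains the constant disc at $x_0$. By Lemmas \ref{lem:local} and \ref{lem:compact}, $\mathcal M\to S^k$ is a covering. Since $S^k$ is simply connected, there is a continuous section $s\mapsto(s,u_s)$ with $u_{s_0}\equiv x_0$. Then
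$$(s,t)\mapsto\big(f(s)(t),\,u_s(e^{2\pi it})\big)$$
is a based lift to $Lag^\bullet$ of the adjoint of $f$. So $\kappa(f)$ is the class of $(s,t)\mapsto u_s(e^{2\pi it})$. The maps
$$(s,t)\mapsto u_s\big(1-\tau+\tau e^{2\pi it}\big),\qquad\tau\in[0,1],$$
form a based null-homotopy of it.
\end{proof}

\section{A computation with great circles}

Let $N$ be the pole of $L_0$.

\begin{lemma}\label{lem:round}
A loop $p$ of great circles, with poles $n(t)$, is taut, and $L^+(p)=\int_0^1|\dot n|\,dt$.
\end{lemma}

\begin{proof}
Extend $n$ to a smooth map $Cyl\to S^2$ that equals $N$ for $\lambda=0$ and the given loop for $\lambda=1$. Let $\mathcal L$ be the corresponding family of great circles, and put $\sigma=\langle dn\times n,x\rangle$, where $x\in S^2$ is the fiber variable. Its coefficients are linear in $x$, so they have mean zero.

On $\mathcal L$ the vectors $x$, $y=n\times x$, $n$ form a positive orthonormal frame, and $\sigma=\langle dn,y\rangle$. Expand in this frame, using $\langle dy,y\rangle=\langle dn,n\rangle=0$. On $\mathcal L$ we get
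$$d\sigma=\sum_jdy_j\wedge dn_j=\langle dy,x\rangle\wedge\langle dn,x\rangle=\langle dx,y\rangle\wedge\langle dx,n\rangle=\omega.$$
Also $F=0$ for $\lambda=0$. So $H_t(x)=\langle\dot n\times n,x\rangle$ is a taut Hamiltonian for $p$. The vector $\dot n\times n$ lies in the plane of $p(t)$ and has length $|\dot n|$, so $\max_{p(t)}H_t=|\dot n|$.
\end{proof}

\begin{lemma}\label{lem:sharp}
The class $b$ has a representative $f_0$ with $\max_sL^+(f_0(s))=\hbar$.
\end{lemma}

\begin{proof}
View $S^2$ as the unit imaginary quaternions, based at $N$. For $s\in S^2$, let $f_0(s)$ be the loop of great circles with poles
$$n_s(t)=QN\bar Q,\qquad Q=Q(s,t)=\cos\pi t+s\sin\pi t.$$
Thus $n_s$ rotates $N$ once about the axis $s$. By Lemma \ref{lem:round}, $L^+(f_0(s))=2\pi|s\times N|$, whose maximum is $\hbar$.

The map $Q$ identifies $S^2\wedge S^1$ with $S^3/J$, where $J$ is the arc $Q(N,[0,1])$. The homotopy equivalence $S^3\to S^3/J$, followed by $(s,t)\mapsto n_s(t)$, is the Hopf map $Q\mapsto QN\bar Q$. So $f_0$ generates $\pi_2(\Omega_{L_0}\Eq)$. For the other generator, precompose with a reflection fixing $N$.
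\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The injectivity statement follows from Lemma \ref{lem:split} with $k=2$. By the same lemma, every $f\in b$ has Hopf invariant $\pm1$. Proposition \ref{prop:vanish} then gives $\max_sL^+(f(s))\ge\hbar$, and by Lemma \ref{lem:sharp} this bound is attained. \qed

\begin{remark}
For every $k\ge2$, the same argument gives the lower bound $\hbar$ for the image of any nonzero class in $\pi_k(\Omega_{L_0}\Eq)\simeq\pi_{k+1}(S^2)$, including torsion classes. The bound is attained for every such class of the form $[f_0\circ\phi]$ with $\phi:S^k\to S^2$. This covers the nonzero multiples of $b$, and the generator of $\pi_3(\Omega_{L_0}\Eq)\simeq\mathbb Z_2$.
\end{remark}

\end{document}
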